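\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{A Classification of the Singularity Functions\\ of a Riemannian Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive function $\rho$ on a Riemannian manifold $(M,g)$ with boundary is a singularity function if $g/\rho^2$ is uniformly regular. H.~Amann constructed such functions for manifolds with finitely many smooth cusps and wedges. We give necessary and sufficient conditions, valid on every Riemannian manifold, for a function to be equivalent to one which carries his singular structure. In dimension at least two we prove a distortion theorem of Koebe type for uniformly regular metrics. It determines all singularity functions on the complement of an arbitrary closed set in a connected manifold which is compact outside finitely many cusps and funnels. It also yields a patching theorem without compatibility conditions, and it shows that the uniformly regular metrics in a conformal class on a connected manifold form a nonempty convex cone.
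\end{abstract}

\section{Introduction}
An $L_p$ theory of parabolic boundary value problems on a noncompact manifold requires some uniformity at infinity. H.~Amann \cite{A1,A2,A3} has developed such a theory for \emph{uniformly regular} Riemannian manifolds. These are covered by charts of uniform size in which the metric is equivalent to the Euclidean one and has bounded derivatives.\footnote{Section~\ref{sN} contains the exact definitions.} The theory extends to manifolds which become uniformly regular after a conformal change. The purpose of this paper is to find all conformal changes with this effect.

Let $(M,g)$ be a smooth Riemannian manifold of dimension $m\ge1$ whose boundary may be empty, and let $d$ be its distance. We write $c$ and $c(k)$ for constants which do not depend on the point under consideration, and $u\sim v$ if $u/c\le v\le cu$. A function $\rho\in C^\infty(M,(0,\infty))$ is a \emph{singularity function} if $(M,g/\rho^2)$ is uniformly regular. The weighted function spaces of \cite{A1} are built on the singularity data of \cite[(2.7)]{A2}. A singularity function belongs to such a datum iff
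\begin{equation}\label{W}
|\nabla^k\rho|_g\le c(k)\,\rho^{1-k},\qquad k\ge1 .
\end{equation}
In this case we call it \emph{admissible}. An arbitrary function $w\colon M\to(0,\infty)$ is a \emph{singularity type}, respectively an \emph{admissible type}, if $w\sim\rho$ for some singularity function $\rho$, respectively some admissible one.

The main results of \cite{A2} are sufficient conditions. Theorem~1.6 there starts from a manifold which is uniformly regular outside finitely many infinite cusps. If finitely many disjoint closed submanifolds $\Gamma$ are removed, then there is a singularity function which behaves near $\Gamma$ like $\dist(\cdot,\Gamma)^{\beta}$, for any given $\beta=\beta_\Gamma\ge1$. This rests on Theorem~8.1 there, which patches singularity functions on finitely many smooth wedges along relatively compact overlaps.

Our first theorem needs no model for the singularities. Let $\Rm$ be the curvature tensor, $\II$ the second fundamental form of $\partial M$, and $\nu$ the inner unit normal. For an interior point $p$ we denote by $\iota(p)$ the supremum of all $r$ such that $\exp_p$ is defined on the ball of radius $r$ and maps it diffeomorphically onto an open subset of the interior. For $p\in\partial M$ it is the supremum of all $r$ such that the Fermi map
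\[
(t,\xi)\mapsto\exp_q\bigl(t\nu(q)\bigr),\qquad q=\exp^{\partial M}_p(\xi),
\]
is a diffeomorphism from $\{t\ge0,\ t^2+|\xi|^2<r^2\}$ onto an open subset of $M$. The distance to the empty set is $\infty$.

\begin{theorem}\label{tA}
Let $(M,g)$ be any Riemannian manifold. A function $w\colon M\to(0,\infty)$ is an admissible type iff
\begin{enumerate}
\item[\rm(i)] $w(p)\le c\,\bigl(w(q)+d(p,q)\bigr)$ for $p,q\in M$;
\item[\rm(ii)] $w\le c\,\iota$ on $\partial M$, and $\min\{w,d(\cdot,\partial M)\}\le c\,\iota$ on $M\setminus\partial M$;
\item[\rm(iii)] $w^{k+2}|\nabla^k\Rm|\le c(k)$ on $M$, and $w^{k+1}|\nabla^k\II|\le c(k)$ on $\partial M$, for $k\ge0$.
\end{enumerate}
In this case every smooth positive $\rho\le cw$ satisfying \eqref{W} is an admissible singularity function.
\end{theorem}

\begin{corollary}\label{cE}
Given any Riemannian manifold and any continuous $f>0$ on it, there is an admissible singularity function $\rho\le f$.
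\end{corollary}

Hence the maximal regularity theorem for $\rho$-elliptic operators, \cite[Theorem~1.5]{A2}, is available on every Riemannian manifold, and Theorem~\ref{tA} lists the weights for which its geometric hypothesis holds. For sets given by equations and inequalities an admissible type can be written down.

\begin{theorem}\label{tZ}
Suppose $n\ge m$, $f\in C^\infty(\R^n,\R^{n-m})$, and $h\in C^\infty(\R^n)$. Let $w(x)$ be the least of the $n-m+1$ singular values of the matrix
\[
\begin{pmatrix}\partial f(x)&0\\ \partial h(x)&h(x)\end{pmatrix}.
\]
Let $M$ be a bounded union of connected components of $\{f=0,\ h\ge0,\ w>0\}$, with the induced metric. Then $w$ is an admissible type for $M$.
\end{theorem}

With $h=h_1\cdots h_l$ this applies to any compact set $\{f=0,\ h_1\ge0,\dots,h_l\ge0\}$ from which $\{w=0\}$ is removed. No transversality is assumed. Thus it covers cuspidal corners and singularities of higher order, which are left aside in \cite{A2}.

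Next we turn to singularity functions which are not known to be admissible. The second main result says that \eqref{W} is then often forced.

\begin{theorem}\label{tB}
Let $(\cM,g)$ be connected, $m\ge2$, and let $\sigma$ be an admissible singularity function for it. Let $S\subset\cM$ be an arbitrary closed set, $M:=\cM\setminus S$, and $\delta:=\dist_\cM(\cdot,S)$. If $\rho\in C^\infty(M,(0,\infty))$ and $\rho\le c\sigma$, then the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\rho$ is a singularity function for $(M,g)$.
\item[\rm(b)] $\rho$ is an admissible singularity function for $(M,g)$.
\item[\rm(c)] $\rho\le c\delta$, and $\rho$ satisfies \eqref{W}.
\end{enumerate}
A positive function $w\le c\sigma$ is a singularity type for $(M,g)$ iff $w\le c\delta$ and $w$ satisfies condition {\rm(i)} of Theorem~\ref{tA}.
\end{theorem}

If $\cM$ is uniformly regular, we can take $\sigma=1$ and obtain all bounded singularity functions. The assumption $m\ge2$ is needed, since on $\R$ every smooth $\rho\sim1$ is a singularity function.

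For manifolds with the ends considered in \cite{A2} and a compact core the restriction $\rho\le c\sigma$ disappears as well. Let $\alpha\le1$ and let $B$ be a compact connected $(m-1)$-dimensional submanifold of a Euclidean space. The \emph{pipe} $\{(t,t^\alpha y)\,;\,t>1,\ y\in B\}$, with the induced metric, is an infinite cusp if $\alpha<0$, and a funnel otherwise. We say that $\cM$ \emph{has pipe ends} if it contains disjoint open sets $V_1,\dots,V_l$, $l\ge0$, which are isometric to pipes with exponents $\alpha_i$, and if it is uniformly regular on the \emph{core} $K:=\cM\setminus\bigcup_i\{p\in V_i\,;\,t(p)>2\}$. The last condition holds if $K$ is compact.

\begin{theorem}\label{tC}
Let $(\cM,g)$ have pipe ends. Then it has an admissible singularity function $\sigma$ with $\sigma\sim t^{\alpha_i}$ on $V_i$ and $\sigma\sim1$ on $K$.

Suppose, in addition, that $\cM$ is connected, $m\ge2$, and $K$ is compact. Then each singularity function $\rho$ of an open subset of $\cM$ satisfies $\rho\le c\sigma$. Hence Theorem~\ref{tB} describes all singularity functions and all singularity types of $\cM\setminus S$, for every closed set $S$.
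\end{theorem}

\begin{example}\label{eP}
Let $\sigma$ be an admissible singularity function for any $(\cM,g)$. Let $S_1,\dots,S_n$ be closed sets with distance functions $\delta_j$, and let $\beta_j\ge1$. Then
\[
w:=\sigma\min\bigl\{1,(\delta_1/\sigma)^{\beta_1},\dots,(\delta_n/\sigma)^{\beta_n}\bigr\}
\]
is an admissible type for $\cM\setminus\bigcup S_j$. The sets may be fractal or noncompact, and they may meet each other and $\partial\cM$ in any way. If they are disjoint closed submanifolds and $\sigma$ is taken from Theorem~\ref{tC}, we recover \cite[Theorem~1.6]{A2}.
\end{example}

For $m\ge2$, Theorem~\ref{tB} shows that no exponent in $(0,1)$ is possible in \cite[Theorem~1.6]{A2}. It also shows that this result has to be read up to equivalence: a function which equals $\delta\,(2+\sin(1/\delta))$ near $\Gamma$ is not a singularity function.

The last two statements of this introduction hold on arbitrary connected manifolds.

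\begin{corollary}\label{cC}
Let $M$ be connected and $m\ge2$.
\begin{enumerate}
\item[\rm(a)] Let $\sigma$ be any singularity function, and let $\tau$ be smooth, positive, and bounded. Then $\tau\sigma$ is a singularity function iff $\tau$ satisfies \eqref{W} with respect to $g/\sigma^2$.
\item[\rm(b)] The uniformly regular metrics in a conformal class on $M$ form a nonempty convex cone.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{tP}
Let $M$ be connected and $m\ge2$. Suppose $M=S_1\cup\dots\cup S_l$, the sets $V_i\supset S_i$ are open, and $\rho_i$ is a singularity function for $(V_i,g)$ on $S_i$. Then $(M,g)$ has a singularity function $\rho$ with
\[
c^{-1}\max\{\rho_i(p)\,;\,p\in S_i\}\le\rho(p)\le c\max\{\rho_i(p)\,;\,p\in V_i\},\qquad p\in M .
\]
In particular, if $\rho_i\sim\rho_j$ on $V_i\cap V_j$ for all $i,j$, then $\rho\sim\rho_i$ on $V_i$.
\end{theorem}

In contrast to \cite[Theorem~8.1]{A2}, nothing is assumed about the pieces or their overlaps. Theorem~\ref{tE} extends this to infinitely many pieces. It leads in Corollary~\ref{cL} to a list of all singularity functions of any connected manifold with $m\ge2$. In this generality the list is expressed through a local extremal problem, not through curvature.

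We now comment on earlier work. For $w=1$, Theorem~\ref{tA} is the known equivalence of uniform regularity and bounded geometry; see J.~Eichhorn \cite{E}, Th.~Schick \cite{Sk}, M.~Disconzi, Y.~Shao, and G.~Simonett \cite{DSS}, and B.~Ammann, N.~Gro{\ss}e, and V.~Nistor \cite{AGN}. We use their coordinate estimates in local form. The relation between singularity data and weights with bounded logarithmic derivatives is also recorded in \cite{AGN}. That paper contains further examples with cuspidal and oscillating conical points, and polyhedral domains are treated in \cite{BMNZ}. If $\partial M=\emptyset$, the existence of a singularity function is a theorem of O.~M\"uller and M.~Nardmann \cite{MN}, who also obtain decay of the curvature. Our construction is different from theirs. It adapts Whitney's regularization, in the form of L.~H\"ormander's slowly varying metrics \cite[Section~1.4]{H}.

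For domains in the round sphere with $m\ge3$, estimates of the form $\rho\le c\delta$ were derived from curvature hypotheses by R.~Schoen and S.-T.~Yau \cite{SY} and by S.-Y.A.~Chang, F.~Hang, and P.C.~Yang \cite{CHY}. Our distortion theorem combines F.W.~Gehring's oscillation lemma \cite{G} with Harnack's inequality for the scalar curvature equation. Arguments of these two kinds were used by J.~Ferrand \cite{F} and R.~Schoen \cite{Sn}, respectively, to study conformal transformation groups.

Section~\ref{sN} introduces patches, our substitute for atlases, and Section~\ref{sP} collects their basic properties. Theorems~\ref{tA} and~\ref{tZ} are proved in Section~\ref{sA}. Section~\ref{sD} contains the distortion theorem. The remaining results are derived from it in the last two sections.

\section{Notations and Definitions}\label{sN}
Manifolds are smooth, separable, and metrizable. We put $Q:=(-1,1)$ and $\HH^m:=[0,\infty)\times\R^{m-1}$. The Euclidean metric is $g_m$, and $\|\cdot\|_{k,\infty}$ is the supremum norm of the derivatives of order at most $k$.

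Following \cite{A2}, $(M,g)$ is \emph{uniformly regular on} $S\subset M$ if there is an atlas whose charts $\kappa$ with domain meeting $S$ have these properties. The image $Q_\kappa$ of $\kappa$ is $Q^m$ for an interior chart and $Q^m\cap\HH^m$ otherwise. The domains have finite multiplicity, and the sets $\kappa^{-1}(rQ_\kappa)$ cover $S$ for some $r<1$. Finally,
\[
\|\tilde\kappa\circ\kappa^{-1}\|_{k,\infty}\le c(k),\qquad \kappa_*g\sim g_m,\qquad\|\kappa_*g\|_{k,\infty}\le c(k),
\]
uniformly in these charts. If this holds for $g/\rho^2$, then $\rho$ is a singularity function \emph{on} $S$. For $S=M$ the qualifier is dropped.

Let $\rho$ be a singularity function and $\hat g:=g/\rho^2$. Conditions \cite[(2.7)]{A2} say that the derivatives of each positive order of $\log\rho\circ\kappa^{-1}$ are uniformly bounded, that is, $|\hat\nabla^k\log\rho|_{\hat g}\le c(k)$ for $k\ge1$. The tensor $\nabla-\hat\nabla$ is a linear combination of contractions of $d\log\rho\otimes\hat g\otimes\hat g^{-1}$. By induction on $k$ the conditions are therefore equivalent to $|\nabla^k\log\rho|_{\hat g}\le c(k)$, or
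\begin{equation}\label{W'}
|\nabla^k\log\rho|_g\le c(k)\,\rho^{-k},\qquad k\ge1 .
\end{equation}
This is a restatement of \eqref{W}.

A \emph{model domain} is a set $D=\{x\in\R^m\,;\,|x|<1,\ x^1\ge-a\}$ with $a\ge0$. Its \emph{face} $D\cap\{x^1=-a\}$ may be empty. We use the letter $D$ for all values of $a$, and no constant will depend on $a$. We put
\[
D_r:=D\cap\{|x|<r\},\qquad\Sigma_r:=D\cap\{|x|=r\}.
\]
Let $\Lambda=(\Lambda_k)_{k\ge0}$ be a sequence in $[1,\infty)$. A \emph{$\Lambda$-patch for $g$ at $p$} is a diffeomorphism $\varphi$ from a model domain onto an open subset of $M$ such that
\[
\varphi(0)=p,\qquad\varphi^*g\ge g_m/\Lambda_0,\qquad\|\varphi^*g\|_{k,\infty}\le\Lambda_k,\quad k\ge0 .
\]
The metric needs to be defined on $\im\varphi$ only. A family of patches is \emph{uniform} if one $\Lambda$ serves for all of them. The following facts are used throughout.

\smallskip\noindent
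(P1) If $y\in D$ and $0<s\le1-|y|$, then $x\mapsto\varphi(y+sx)$ is a $\Lambda$-patch for $g/s^2$ at $\varphi(y)$. We call it a \emph{recentering} of $\varphi$. Multiplying the metric by a constant in $[1/c,c]$ changes only $\Lambda$.

\smallskip\noindent
(P2) For $r<1$ the set $\varphi(D_r)$ is relatively compact, and its topological boundary is $\varphi(\Sigma_r)$. Hence it contains the ball of radius $r/c$ about $p$ and lies in the one of radius $cr$.

\smallskip\noindent
(P3) Let $F$ map an open part of a model domain into another one, and let $F^*\tilde h=h$ with metrics $h,\tilde h\sim g_m$. Then $\partial F$ is bounded, and the Christoffel symbols satisfy
\[
\partial_i\partial_jF^l=\Gamma_{ij}^n\,\partial_nF^l-(\tilde\Gamma^l_{rs}\circ F)\,\partial_iF^r\,\partial_jF^s .
\]
Thus $\partial^{k+1}F(x)$ is bounded in terms of the derivatives of order at most $k$ of $h$ at $x$ and of $\tilde h$ at $F(x)$.

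\smallskip\noindent
(P4) If $M$ is connected, $m\ge2$, and $r<1$, then $M\setminus\varphi(D_r)$ is connected. Indeed, each of its points can be joined within it to the connected set $\varphi(\Sigma_r)$.

\smallskip
We say that $(M,g)$ is \emph{regular at scale} $w\colon M\to(0,\infty)$ if there is a uniform family $(\varphi_p)_{p\in M}$ in which $\varphi_p$ is a patch for $g/w(p)^2$ at $p$. By (P1) it is then regular at every scale $\tilde w\le cw$.

\section{Preliminaries}\label{sP}
\begin{lemma}\label{lU}
If $(M,g)$ is uniformly regular on $S$, there is a uniform family of patches for $g$ at the points of $S$. If there is one at the points of $M$, then $(M,g)$ is uniformly regular and its closed balls are compact.
\end{lemma}
\begin{proof}
(1) Given $p\in S$, we choose $\kappa$ with $\kappa(p)\in rQ_\kappa$ and put $\varphi_p(x):=\kappa^{-1}\bigl(\kappa(p)+(1-r)x\bigr)$.

(2) Let $(\varphi_p)_{p\in M}$ be uniform. We fix $b_0,\varepsilon_0,b_1,\varepsilon_1>0$ in this order, each sufficiently small in terms of $\Lambda$ and its predecessors. Let $P_0$ be a maximal $\varepsilon_0$-separated subset of $\partial M$, and $P_1$ a maximal $\varepsilon_1$-separated subset of $\{d(\cdot,\partial M)\ge\varepsilon_0\}$. For $p\in P_i$ let $\kappa_p$ be the inverse of $x\mapsto\varphi_p(b_ix)$, taken on $Q^m\cap\HH^m$ if $i=0$ and on $Q^m$ if $i=1$. In the second case this is an interior chart, since the face of $D$ has distance at least $\varepsilon_0/c$ from $0$.

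By (P2) the set $\kappa_p^{-1}(\frac12Q_{\kappa_p})$ contains the ball of radius $2\varepsilon_i$ about $p$. Hence these sets cover $M$. The points $p\in P_i$ whose chart domain contains a given $q$ lie in $\varphi_q(D_{1/2})$, and their preimages are $\varepsilon_i/c$-separated. So their number is bounded. The coordinate changes are controlled by (P3).

Lastly, closed balls of radius $1/c$ are compact by (P2). Thus each component is a complete and locally compact length space, and its closed balls are compact.
\end{proof}

\begin{lemma}\label{lW}
A smooth positive $\rho$ is an admissible singularity function iff it satisfies \eqref{W} and $(M,g)$ is regular at scale $\rho$.
\end{lemma}
\begin{proof}
Let $\rho$ be admissible. In the patch $\varphi_p$ for $g/\rho^2$ from Lemma~\ref{lU}, all derivatives of $\log(\rho/\rho(p))$, including the one of order zero, are uniformly bounded. Hence the $\varphi_p$ form a uniform family of patches for the metrics $g/\rho(p)^2$.

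Conversely, let such a family be given and assume \eqref{W}. Then $\rho$ is Lipschitz continuous, so $\rho\sim\rho(p)$ on $\varphi_p(D_\theta)$ for some fixed $\theta$. On this set \eqref{W} bounds the covariant derivatives of $\rho/\rho(p)$ with respect to $g/\rho(p)^2$, hence its partial derivatives. Thus the maps $x\mapsto\varphi_p(\theta x)$ form a uniform family of patches for $g/\rho^2$, and Lemma~\ref{lU} applies.
\end{proof}

The next lemma is the source of all singularity functions in this paper.

\begin{lemma}\label{lG}
Let $w\colon M\to(0,\infty)$. For each $p\in M$ let $\varphi_p$ be a patch at $p$ for $g/\sigma_p^2$, where $\sigma_p$ is smooth and positive on $U_p:=\im\varphi_p$. Suppose that this family is uniform and that, uniformly in $p$ and $q$,
\begin{equation}\label{G}
\sigma_p\sim w\ \text{ on }U_p,\qquad
\bigl|\partial^k\bigl(\log(\sigma_q/\sigma_p)\circ\varphi_p\bigr)\bigr|\le c(k)\ \text{ on }\varphi_p^{-1}(U_q).
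\end{equation}
Then there are a singularity function $\rho\sim w$ and $\theta>0$ such that $\|(\rho/\sigma_p)\circ\varphi_p\|_{k,\infty}\le c(k)$ on $D_\theta$ for all $p$ and $k$.
\end{lemma}
\begin{proof}
(1) By \eqref{G} and (P3), the maps $\varphi_q^{-1}\circ\varphi_p$ have uniformly bounded derivatives of each order. Put $U_p(r):=\varphi_p(D_r)$. There is $c_0\ge1$ such that
\begin{equation}\label{eng}
U_p(r)\cap U_q(r)\ne\emptyset,\quad r\le1/(2c_0)\quad\Longrightarrow\quad U_q(r)\subset U_p(c_0r).
\end{equation}
To see this, join a common point to any point of $U_q(r)$ by the $\varphi_q$-image of a segment. As long as this curve stays in $U_p$, its $\varphi_p$-preimage has length at most $cr$. So it cannot reach $\varphi_p(\Sigma_{c_0r})$ if $c_0$ is large.

(2) Set $r:=1/(4c_0^2)$ and $\theta:=2c_0r$. Let $P\subset M$ be maximal such that the sets $U_p(r)$, $p\in P$, are disjoint. By \eqref{eng} the sets $U_p(\theta/2)$, $p\in P$, cover $M$. If $U_p(\theta)$ meets $U_q(\theta)$, then $U_p(r)\subset U_q$, and $\varphi_q^{-1}(U_p(r))$ has Lebesgue measure at least $1/c$. For given $q$ this happens for at most $c$ points $p\in P$.

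(3) Choose a smooth $\chi\colon\R^m\to[0,1]$ with compact support in $\{|x|<\theta\}$ which equals $1$ for $|x|\le\theta/2$. Put
\[
\rho:=\sum_{p\in P}(\chi\circ\varphi_p^{-1})\,\sigma_p .
\]
At most $c$ terms are nonzero on $U_q(\theta)$. Hence $\rho$ is smooth, $\rho\sim w$, and the derivative bounds follow from (1) and \eqref{G}. Consequently, the maps $x\mapsto\varphi_q(\theta x)$ form a uniform family of patches for $g/\rho^2$. Now we apply Lemma~\ref{lU}.
\end{proof}

Condition (i) of Theorem~\ref{tA} holds iff $w$ is equivalent to a Lipschitz function. Indeed, the function
\begin{equation}\label{inf}
w_*(p):=\inf_{q\in M}\bigl(w(q)+d(p,q)\bigr)
\end{equation}
is $1$-Lipschitz, $w_*\le w$, and (i) says $w\le cw_*$.

\begin{lemma}\label{lT}
A function $w$ is an admissible type iff it satisfies {\rm(i)} and $(M,g)$ is regular at scale $w$.
\end{lemma}
\begin{proof}
Necessity follows from Lemma~\ref{lW}. For the converse we may assume that $w$ is Lipschitz. After shrinking the patches by a fixed factor we have $w\sim w(p)$ on $\im\varphi_p$. Lemma~\ref{lG} applies with the constants $\sigma_p:=w(p)$. Its derivative bounds, evaluated at $0$, give \eqref{W}.
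\end{proof}

\section{Admissible Types}\label{sA}
\begin{proof}[Proof of Theorem~\ref{tA}]
By Lemmas \ref{lW} and~\ref{lT} it suffices to show, for a $1$-Lipschitz function $w$, that regularity at scale $w$ is equivalent to (ii) and (iii). When working at a point $p$ we multiply $g$ and $w$ by constants so that $w(p)=1$.

(1) Let $\varphi$ be a $\Lambda$-patch for $g$ at $p$. Computing in these coordinates gives (iii) at $p$. If $p$ is an interior point, then $a_1:=\min\{1,a\}\ge\min\{1,d(p,\partial M)\}/c$. The geodesic equation shows that $\varphi^{-1}\circ\exp_p$ is defined on the ball of radius $a_1/c$, avoids the face, and has bounded second derivatives. Its derivative at $0$ has a bounded inverse. So it is an open embedding on a ball of radius $a_1/c$, for a larger $c$.

If $p\in\partial M$, then $a=0$. The inner normal geodesics start with $\dot x^1\ge1/c$ and have bounded acceleration. Those starting near $0$ therefore stay in the interior of $D$ for $0<t<1/c$. The same argument now applies to the Fermi map on a half-ball of radius $1/c$. This proves (ii).

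(2) For the converse we recall the argument behind the estimates of \cite{E,Sk}. Let $\Phi(t,\xi)$ be a smooth family of geodesics, with $t$ in a subinterval of $[0,1]$ starting at $0$. Fix a smooth orthonormal frame along $\Phi$ which is parallel in $t$. Let $v=v(\xi)$, $Y_i$, and $R_k$ be the components of $\partial_t\Phi$, $\partial_i\Phi$, and $\nabla^k\Rm$, and let $\omega_i$ be the connection matrix for $\partial_i=\partial/\partial\xi^i$. With $*$ denoting universal contractions,
\begin{align*}
\partial_tY_i&=\partial_iv+\omega_iv, &\partial_t\omega_i&=R_0*v*Y_i,\\
\partial_iR_k&=R_{k+1}*Y_i+R_k*\omega_i, &\partial_tR_k&=R_{k+1}*v .
\end{align*}
Suppose that each $R_k$ is bounded, and that $v$ and the initial values of $(Y,\omega)$ are bounded with all derivatives. The $\xi$-derivatives of order $n$ of $(Y,\omega)$ solve a linear system in $t$. By the third identity, its coefficients and its inhomogeneity involve derivatives of $(Y,\omega)$ of order less than $n$ only. Gronwall's lemma and induction bound all $\xi$-derivatives. The equations then bound the mixed derivatives.

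(3) Assume (ii) and (iii). On the ball of radius $1/2$ about $p$ we have $w\sim1$, so all covariant derivatives of $\Rm$ and $\II$ are bounded there. For normal coordinates we use (2) with $\Phi=\exp_p(t\xi)$, $v=\xi$, and zero initial values. The coefficients of the metric are the products $Y_i\cdot Y_j$ at $t=1$.

Let $p\in\partial M$. By the Gauss equation, the preceding applies to the normal coordinates of $\partial M$. The components of $\nabla^k\II$ obey the same rules as the $R_k$, so their derivatives are bounded too. Next we apply (2) to the inner normal geodesics. Here $v$ is constant, and the initial values consist of the $Y_i$ and $\omega_i$ of $\partial M$ and of $\II*Y_i$. Thus the metric has bounded derivatives in Fermi coordinates. It is Euclidean at $0$. By (ii), restriction to a half-ball of radius $1/c$ gives a uniform family of patches $\varphi_q$ for $g/w(q)^2$ at the points $q\in\partial M$.

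Fix a small $\theta>0$ and let $p$ be an interior point. If $d(p,q)<\theta w(p)$ for some $q\in\partial M$, then $w(q)\sim w(p)$ and $p\in\varphi_q(D_{1/2})$. We recenter $\varphi_q$ at $p$ with $s=1/2$. Otherwise $\iota(p)\ge w(p)/c$ by (ii), and normal coordinates furnish the patch.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cE}]
We choose a locally finite covering by compact sets $K_j$, $j\in\mathbb N$, each lying in the domain of a chart $\kappa_j$ with values in $\HH^m$ and $g_m/2\le\kappa_{j*}g\le2g_m$. If $s_j\le\min_{K_j}f$ is small enough, then $x\mapsto\kappa_j^{-1}(\kappa_j(p)+s_jx)$ is a patch for $g/s_j^2$ at each $p\in K_j$, and the derivatives of orders $1,\dots,j$ of its metric coefficients are at most $1$. For a given order $k$ only the finitely many $j<k$ are exceptional. Hence all these patches form a uniform family.

So $(M,g)$ is regular at scale $w(p):=\min\{s_j\,;\,p\in K_j\}$. Since $w$ is locally bounded away from zero, the function $w_*$ of \eqref{inf} is positive. By Lemma~\ref{lT} there is an admissible $\rho\sim w_*\le f$. We multiply it by a small constant.
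\end{proof}

\begin{proof}[Proof of Theorem~\ref{tZ}]
The function $w$ is bounded and Lipschitz continuous on bounded sets. The least singular value of $\partial f$ is at least $w$, and that of $\partial(f,h)$ equals $w$ where $h=0$. Hence $M$ is a manifold with boundary $M\cap\{h=0\}$. By Lemma~\ref{lT} we have to show regularity at scale $w$.

(1) Let $q\in\partial M$ and $s:=w(q)$. The Gram--Schmidt process gives a lower triangular matrix $A$ with positive diagonal such that $A\,\partial(f,h)(q)$ has orthonormal rows. Its norm is $1/s$. We complete these rows to an orthonormal basis by the rows of a matrix $E$ and put
\[
G(y):=\bigl(s^{-1}A\,(f,h)(q+sy),\ Ey\bigr),\qquad|y|<1 .
\]
Then $G(0)=0$, $\partial G(0)$ is orthogonal, and $|\partial^kG|\le c(k)s^{k-2}\le c(k)$ for $k\ge2$. So $G$ has a local inverse with bounded derivatives on a ball of fixed radius $r$, and we may assume $w(q+sy)\ge s/2$ on its range. Since $A$ is triangular, $\{f=0,\ h\ge0\}$ corresponds to $\{0\}\times\HH^m$. Thus $\varphi_q(x):=q+sG^{-1}(0,rx)$ defines a uniform family of patches for $g/w(q)^2$.

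(2) Let $p\in M\setminus\partial M$. The same construction, applied to $f$ alone, gives a patch $\psi$ for $g/w(p)^2$ at $p$ in the manifold $\{f=0,\ w>0\}$. Fix a small $\theta$. If $h$ has no zero on $\psi(D_\theta)$, then $x\mapsto\psi(\theta x)$ is a patch for $M$. Otherwise we follow a ray to its first zero $q\in\partial M$. Then $d(p,q)\le c\theta w(p)$, so $w(q)\sim w(p)$ and $p\in\varphi_q(D_{1/2})$. We recenter $\varphi_q$ at $p$.
\end{proof}

\section{Conformal Distortion}\label{sD}
Throughout this section $m\ge2$. We use two standard elliptic estimates.

\smallskip\noindent
(E1) Let $v\ge0$ be a locally Lipschitz weak solution of $\dv(A\nabla v-X)=b$ in the unit ball, where $A$ is measurable, bounded, and uniformly elliptic. Then the $C^\alpha$ norm of $v$ on $\{|x|<1/10\}$ is at most $c\,(v(0)+\|X\|_\infty+\|b\|_\infty)$. Here $\alpha\in(0,1)$ and $c$ depend only on $m$ and the bounds for $A$ \cite[Theorems 8.17, 8.18, 8.24]{GT}.

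\smallskip\noindent
(E2) Let the metric $h$ on $D$ satisfy the bounds of a $\Lambda$-patch. For smooth $v$, $0<r'<r\le1$, and $k\ge0$,
\[
\|v\|_{C^{k+1,\alpha}(D_{r'})}\le c\bigl(\|\Delta_hv\|_{C^{k,\alpha}(D_r)}+\|\partial_\nu v\|_{C^{k,\alpha}(D_r\cap\{x^1=-a\})}+\|v\|_{L_\infty(D_r)}\bigr).
\]
This follows from the Schauder estimates on balls and half-balls \cite{ADN}. The constant depends on $m,k,\alpha,r,r'$, and $\Lambda$ only.

\begin{lemma}\label{lH}
Let $h$ and $\tilde h$ be metrics on model domains $D$ and $\tilde D$ which satisfy the bounds of a $\Lambda$-patch. Let $F$ be a diffeomorphism from $D$ onto an open subset of $\tilde D$ with
\[
F^*\tilde h=\tau^2h,\qquad\tau(0)=1,\qquad0<\tau\le T .
\]
Then there is $\theta>0$ such that $1/2\le\tau\le2$ and $\|\tau\|_{k,\infty}\le c(k)$ on $D_\theta$. The constants depend only on $m$, $\Lambda$, and $T$.
\end{lemma}
\begin{proof}
(1) Put $\gamma:=(m-2)/2$ and $v:=\int_\tau^Ts^{\gamma-1}\,ds\ge0$. Let $H$ be the mean curvature of the face, normalized to be $1$ for the unit ball. The conformal transformation laws read
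\begin{equation}\label{Y}
\Delta_hv=\frac{\tau^\gamma\bigl(\tau^2\scal_{\tilde h}\circ F-\scal_h\bigr)}{2(m-1)},\qquad
\partial_\nu v=\tau^\gamma\bigl(\tau H_{\tilde h}\circ F-H_h\bigr).
\end{equation}
Both right-hand sides are bounded, and so is $v(0)$.

(2) Let $A:=\sqrt{\det h}\,h^{-1}$. Then $b:=\dv(A\nabla v)$ is bounded, as is the first component $\beta$ of $A\nabla v$ on the face. We regard $\beta$ as a function of $(x^2,\dots,x^m)$, extended by zero, and put $X:=\beta e_1$. Then
\[
\int_D(A\nabla v-X)\cdot\nabla\zeta\,dx=-\int_Db\,\zeta\,dx
\]
for each smooth $\zeta$ with compact support in the unit ball. The domain $D$ and its mirror image in $\{x^1=-a\}$ cover this ball. Hence the even extension of $v$ solves an equation as in (E1), and $v$ is bounded in $C^\alpha(D_{1/10})$. As $\tau(0)=1$, we find $\theta$ with $1/2\le\tau\le2$ on $D_{2\theta}$.

(3) Now $\tau$ and $F$ are bounded in $C^{0,\alpha}(D_{2\theta})$. Suppose they are bounded in $C^{k,\alpha}(D_r)$ with $\theta<r\le2\theta$. So are the right-hand sides of \eqref{Y}. By (E2), $\tau$ is bounded in $C^{k+1,\alpha}(D_{r'})$, where $r':=(r+\theta)/2$. By (P3), $F$ is bounded in $C^{k+2}(D_{r'})$. Induction completes the proof.
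\end{proof}

The following theorem removes the upper bound on the conformal factor. Its topological hypothesis excludes the degeneration exhibited by the M\"obius transformations of a sphere or a hemisphere.

\begin{theorem}\label{tK}
Let $N$ be a connected manifold. Let $\varphi$ and $\psi$ be $\Lambda$-patches at $p\in N$ for metrics $g_1$ and $g_2$, respectively. Suppose
\[
g_1=e^{2u}g_2\ \text{ on }\im\varphi\cap\im\psi,\qquad u(p)=0,\qquad N\ne\im\varphi\cup\im\psi .
\]
Then there is $\theta\in(0,1/2)$ such that
\[
\varphi(D_\theta)\subset\psi(D_{1/2}),\qquad\|u\circ\varphi\|_{k,\infty}\le c(k)\ \text{ on }D_\theta,\quad k\ge0,
\]
and the same holds with $\varphi$ and $\psi$ interchanged. The constants depend only on $m$ and $\Lambda$.
\end{theorem}
\begin{proof}
(1) Let $t\in(0,1/4)$; it will be fixed in step~(3). Put $f:=\min\{|\varphi^{-1}|,1/2\}$ on $\im\varphi$ and $f:=1/2$ elsewhere. The integral of $|df|^m$ is conformally invariant. Therefore
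\[
\int_D|\nabla(f\circ\psi)|^m\,dx\le c .
\]
The set $\Sigma_r$ is a union of closed hemispheres, and any two of them meet. Morrey's inequality on these $(m-1)$-dimensional hemispheres gives, for almost all $r$,
\[
\Bigl(\osc_{\Sigma_r}f\circ\psi\Bigr)^m\le c\,r\int_{\Sigma_r}|\nabla(f\circ\psi)|^m .
\]
We integrate over $(\varepsilon,t)$ with respect to $dr/r$. If $\varepsilon=\varepsilon(t,\Lambda)$ is small enough, we find $r\in(\varepsilon,t)$ such that $f$ oscillates by less than $t$ on $\psi(\Sigma_r)$.

(2) Suppose $f\ge t$ on $\psi(\Sigma_r)$. Then the connected set $\varphi(D_t)$ contains $p$ and misses the boundary of $\psi(D_r)$. Hence $\varphi(D_t)\subset\psi(D_r)$.

Otherwise $\psi(\Sigma_r)\subset\varphi(D_{2t})$. The set $N\setminus\varphi(D_{2t})$ is connected by (P4), and it misses the boundary of $\psi(D_r)$. By hypothesis it is not contained in $\psi(D_r)$. So it is disjoint from it, that is, $\psi(D_r)\subset\varphi(D_{2t})$.

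The assertion is symmetric in the two patches. In either case we can thus assume
\[
\psi(D_\varepsilon)\subset\varphi(D_{2t}).
\]

(3) On $D_\varepsilon$ we put $F:=\varphi^{-1}\circ\psi$ and $\tau:=e^{u\circ\psi}$. Then $F^*\varphi^*g_1=\tau^2\psi^*g_2$. Since $F$ is injective,
\begin{equation}\label{vol}
\int_{D_\varepsilon}\tau^m\,dx\le c\,t^m .
\end{equation}
Let $x_0$ maximize $(\varepsilon/2-|x|)\,\tau(x)$ on $D_{\varepsilon/2}$, and put $\tau_0:=\tau(x_0)$. Assume that the maximum is at least $2$. Then $\tau_0\ge1$, and for $x\in D$ with $|x-x_0|<1/\tau_0$ we have $\varepsilon/2-|x|\ge(\varepsilon/2-|x_0|)/2$. Hence $\tau(x)\le2\tau_0$ for these $x$.

We apply Lemma~\ref{lH} with $T=2$ to $y\mapsto F(x_0+y/\tau_0)$, using (P1). It yields $\tau\ge\tau_0/2$ on a set of measure at least $\tau_0^{-m}/c$. Thus the integral in \eqref{vol} is at least $1/c$, with $c$ independent of $t$ and $\varepsilon$. We fix $t$ so small that this is impossible. It follows that $\tau\le8/\varepsilon$ on $D_{\varepsilon/4}$.

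(4) Now $\varepsilon$ depends only on $m$ and $\Lambda$. Lemma~\ref{lH}, applied to $y\mapsto F(\varepsilon y/4)$, gives $\theta_1<\varepsilon$ and bounds for $u\circ\psi$ and all its derivatives on $D_{\theta_1}$. In particular, $g_1\sim g_2$ on $\psi(D_{\theta_1})$. A curve which starts at $p$ and leaves this set has therefore $g_1$-length at least $1/c$. Hence $\varphi(D_\theta)\subset\psi(D_{\theta_1})$ for some $\theta\le\theta_1$. By (P3) the bounds carry over to $u\circ\varphi$ on $D_\theta$.
\end{proof}

To secure the topological hypothesis we fix three distinct points of $N$. A patch is \emph{small} if its image contains at most one of them. Two small patches never cover $N$. A uniform family of patches for one metric on an open subset of $N$ becomes small if all its members are shrunk by a suitable fixed factor. This follows from (P2), since those of the three points which lie in the subset have positive mutual distances.

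\begin{proposition}\label{pD}
Let $(\cM,g)$ be connected and uniformly regular, $S\subset\cM$ closed, and $\rho$ a singularity function for $\cM\setminus S$. Put $\mu:=\min\{1,\rho\}$. Then
\[
\mu\le c\,\dist(\cdot,S),\qquad|\nabla^k\log\rho|_g\le c(k)\,\mu^{-k},\quad k\ge1 .
\]
\end{proposition}
\begin{proof}
Let $(\varphi_p)$ and $(\psi_p)$ be uniform families of small patches for $(\cM,g)$ and $(\cM\setminus S,g/\rho^2)$, respectively. Fix $p\notin S$ and write $\mu=\mu(p)$. By (P1), the maps $x\mapsto\varphi_p(\mu x)$ and $x\mapsto\psi_p(\mu x/\rho(p))$ are patches for $g/\mu^2$ and $(\rho(p)/\rho)^2g/\mu^2$, with the same bounds. These metrics agree at $p$. Theorem~\ref{tK} gives $\varphi_p(D_{\theta\mu})\subset\cM\setminus S$ and bounds the derivatives of $\log\rho(\varphi_p(\mu x))$ of positive order at $x=0$. These are the two assertions.
\end{proof}

\section{Singular Sets and Ends}\label{sS}
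\begin{proof}[Proof of Theorem~\ref{tB} and Example~\ref{eP}]
(1) By Lemma~\ref{lW}, $\cM$ is regular at scale $\sigma$. By (P1) and (P2) it has a uniform family of patches at scale $\min\{\sigma,\delta\}/c$, centered at the points of $M$, which avoid $S$. Hence
\begin{equation}\label{sc}
(M,g)\text{ is regular at scale }\min\{\sigma,\delta\}.
\end{equation}
Neither connectedness nor $m\ge2$ is needed here. Now Lemma~\ref{lW} shows that (c) implies (b), and (b) trivially implies (a).

(2) Assume (a). Put $g_0:=g/\sigma^2$, with connection $\nabla_0$ and distance $d_0$, and $\tau:=\rho/\sigma$. Then $\tau$ is a bounded singularity function for $(M,g_0)$. Proposition~\ref{pD} gives
\[
\tau\le c\,d_0(\cdot,S),\qquad|\nabla_0^k\log\tau|_{g_0}\le c(k)\,\tau^{-k}.
\]
Since $\sigma$ is admissible, $d\log\sigma$ and $\nabla-\nabla_0$ are bounded with all covariant derivatives with respect to $g_0$. As $\tau$ is bounded, we obtain $|\nabla^k\log\rho|_{g_0}\le c(k)\tau^{-k}$. This is \eqref{W'}.

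Moreover, $\sigma$ is Lipschitz continuous. So for $r\le1/c$ the $g$-ball of radius $r\sigma(p)$ about $p$ lies in the $g_0$-ball of radius $2r$. Thus $\delta\ge\sigma\tau/c=\rho/c$, and (c) holds.

(3) The assertion on singularity types follows from what has been shown, \eqref{sc}, and Lemma~\ref{lT}. The function $w$ of Example~\ref{eP} is at most $\min\{\sigma,\delta\}$ for $S=\bigcup S_j$. It is Lipschitz continuous, since $(x,y)\mapsto x\min\{1,(y/x)^\beta\}$ is so on $(0,\infty)^2$ for $\beta\ge1$. Hence \eqref{sc} and Lemma~\ref{lT} apply to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tC}]
(1) Put $w:=t^{\alpha_i}$ on $V_i$ and $w:=1$ elsewhere. We have $|dt|\le1$, and a path of finite length can leave $V_i$ only with $t\to1$. Since $\alpha_i\le1$, the function $w$ is Lipschitz continuous.

On $K$ we have $w\sim1$, and Lemma~\ref{lU} supplies patches. Consider a point $(t_0,t_0^\alpha y_0)$ of an end with $t_0>2$. A finite atlas of $B$ provides a uniform family of patches $\eta$ at the points $y_0$ which have bounded derivatives as maps into Euclidean space. Put
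\[
\varphi(z,s):=\bigl(t_0+t_0^\alpha s/2,\ t_0^\alpha\,r(s)\,\eta(z)\bigr),\qquad r(s):=(1+t_0^{\alpha-1}s/2)^\alpha .
\]
For $|s|<1$ we have $r\sim1$, and the derivatives of $r$ are uniformly bounded. So are those of positive order of $t_0^{-\alpha}\varphi$. The derivative of the latter map sends $(\dot z,\dot s)$ to a vector of length at least $\max\{|\dot s|/2,\ |\dot z|/c-c|\dot s|\}$. Hence these maps form a uniform family of patches for $g/t_0^{2\alpha}$. Lemma~\ref{lT} now yields $\sigma\sim w$.

(2) Let the additional hypotheses hold, and let $\rho$ be a singularity function for $M=\cM\setminus S$. Define $g_0$, $d_0$, and $\tau$ as in the preceding proof. By Proposition~\ref{pD} there is $c_0$ such that
\[
d_0(\cdot,S)\ge1/c_0\quad\text{and}\quad|d\log\tau|_{g_0}\le c_0\qquad\text{wherever }\tau\ge1 .
\]
We integrate along paths. If $\tau(p)>e^{c_0L}$, it follows that the $g_0$-ball of radius $L$ about $p$ in $\cM$ lies in $M$, and that $\tau\ge e^{-c_0L}\tau(p)$ on it.

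(3) Assume $\tau(p_j)\to\infty$. By (2) the sequence has no cluster point in $\cM$. Since $K$ is compact, we can suppose that it lies in one end $V$ and that $t_j:=t(p_j)\to\infty$. The cross-sections $C_j:=V\cap\{t=t_j\}$ have bounded $g_0$-diameter. By (2), for large $j$ they lie in $M$, and their diameters with respect to $g/\rho^2=g_0/\tau^2$ tend to $0$.

Let $(\psi_j)$ be a uniform family of patches for $g/\rho^2$ at the points $p_j$. Then $C_j\subset\psi_j(D_{1/2})$ for large $j$. The set $\cM\setminus\psi_j(D_{1/2})$ is connected by (P4). It meets $V\cap\{t>t_j\}$, which is not relatively compact, and it misses the topological boundary $C_j$ of that set. Hence it is contained in $V\cap\{t>t_j\}$.

Consequently, a fixed point $o\in K$ lies in $\psi_j(D_{1/2})$ for all large $j$. So $o\in M$, and the $p_j$ stay in a closed ball about $o$ in $(M,g/\rho^2)$. This ball is compact by Lemma~\ref{lU}, which is a contradiction. Thus $\tau$ is bounded.
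\end{proof}

\begin{proof}[Proof of Corollary~\ref{cC}]
Part (a) is Theorem~\ref{tB} for the uniformly regular manifold $(M,g/\sigma^2)$ and $S=\emptyset$.

The set in (b) is nonempty by Corollary~\ref{cE} and invariant under positive constant factors. Let $g$ and $g/\rho^2$ belong to it. Their sum is $g/\tau^2$ with $\tau:=\rho\,(1+\rho^2)^{-1/2}\sim\min\{1,\rho\}$. We have $\log\tau=G(\log\rho)$, where $G(s):=s-\frac12\log(1+e^{2s})$ has bounded derivatives of every positive order. Proposition~\ref{pD} and the chain rule give $|\nabla^k\log\tau|\le c(k)\tau^{-k}$. Hence $\tau$ is a singularity function by (a).
\end{proof}

\section{Patching}\label{sE}
In this section $M$ is connected, $m\ge2$, and small patches are defined by three fixed points. A \emph{$\Lambda$-pair} $(\varphi,\sigma)$ consists of a small $\Lambda$-patch $\varphi$ for $g/\sigma^2$ and the smooth positive function $\sigma$ on $\im\varphi$.

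\begin{theorem}\label{tE}
Let $\cF$ be any family of $\Lambda$-pairs whose images cover $M$. Then
\[
w(p):=\sup\bigl\{(1-|\varphi^{-1}(p)|)\,\sigma(p)\ ;\ (\varphi,\sigma)\in\cF,\ p\in\im\varphi\bigr\}
\]
is finite for all $p$, and $w$ is a singularity type for $(M,g)$.
\end{theorem}
\begin{proof}
(1) We add to $\cF$ all recenterings $(\varphi(y+s\,\cdot),s\sigma)$. This does not change $w$. Afterwards $w(p)$ is the supremum of $\sigma(p)$ over the members centered at $p$.

Let $(\varphi,\sigma)$ and $(\psi,\sigma')$ be members centered at $p$ with $\lambda:=\sigma(p)/\sigma'(p)\le1$. Theorem~\ref{tK}, applied to $\varphi$ and $\psi(\lambda\,\cdot)$, gives
\begin{equation}\label{cmp}
\varphi(D_\theta)\subset\psi(D_{\lambda/2}),\qquad\sigma\sim\lambda\sigma'\ \text{ on }\varphi(D_\theta).
\end{equation}

(2) Assume that there are members $(\psi_j,\sigma_j)$ centered at $p$ with $\sigma_j(p)\to\infty$. Let $Z$ be the set of all $q$ which lie in $\im\psi_j$ for large $j$ and satisfy $\psi_j^{-1}(q)\to0$ and $\sigma_j(q)\to\infty$. Then $p\in Z$.

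Let $(\varphi,\sigma)$ be any member centered at a point $q\in Z$. We recenter $\psi_j$ at $q$ with $s=1/2$ and use \eqref{cmp}, where now $\lambda\to0$. This shows $\varphi(D_\theta)\subset Z$. In particular, $Z$ is open.

Next let $q\in\bar Z$, and let $\varphi$ belong to a member centered at $q$. Choose $|y|<\theta/2$ with $\varphi(y)\in Z$. The recentering $\varphi(y+\cdot/2)$ takes the value $q$ at $-2y\in D_\theta$. So $q\in Z$ by the previous paragraph. Hence $Z=M$. But then $\psi_j$ is not small for large $j$. Therefore $w$ is finite.

(3) For each $p$ we choose a member $(\varphi_p,\sigma_p)$ centered at $p$ with $\sigma_p(p)\ge w(p)/2$. We claim
\begin{equation}\label{sv}
w\sim\sigma_p\quad\text{on }U_p:=\varphi_p(D_{\theta/2}).
\end{equation}
Let $q=\varphi_p(y)\in U_p$. The member $(\varphi,\sigma):=(\varphi_p(y+\cdot/2),\sigma_p/2)$ is centered at $q$. Hence $w(q)\ge\sigma_p(q)/2$. Put $\lambda:=\sigma(q)/\sigma_q(q)$, so that $w(q)\le2\sigma_q(q)=\sigma_p(q)/\lambda$. It remains to bound $\lambda$ from below, and we can assume $\lambda\le1$. Since $p\in\varphi(D_\theta)$, it follows from \eqref{cmp} that $p\in\varphi_q(D_{1/2})$ and $\sigma_p(p)\le c\lambda\sigma_q(p)$. The first fact implies $\sigma_q(p)\le2w(p)\le4\sigma_p(p)$. Thus $\lambda\ge1/c$, which proves \eqref{sv}.

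(4) Let $z\in U_p\cap U_q$. Then $\sigma_p(z)\sim\sigma_q(z)$ by \eqref{sv}. We recenter $\varphi_p$ and $\varphi_q$ at $z$ with $s=1/2$ and multiply $\sigma_q$ by the constant $\sigma_p(z)/\sigma_q(z)$. Theorem~\ref{tK} bounds all derivatives of $\log(\sigma_q/\sigma_p)\circ\varphi_p$ at $\varphi_p^{-1}(z)$. So Lemma~\ref{lG} applies to the patches $x\mapsto\varphi_p(\theta x/2)$ and gives a singularity function $\rho\sim w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tP}]
By Lemma~\ref{lU} there is, for each $i$, a uniform family of patches for $(V_i,g/\rho_i^2)$ at the points of $S_i$. We shrink them by a fixed factor to make them small and pair them with $\rho_i$. The function $w$ of Theorem~\ref{tE} lies between the two maxima in the assertion. Any singularity function $\rho\sim w$ has the required property.
\end{proof}

Let $w_\Lambda$ be the function of Theorem~\ref{tE} for the family of \emph{all} $\Lambda$-pairs. By Corollary~\ref{cE} and Lemma~\ref{lU} their images cover $M$ for all sufficiently large $\Lambda$. For each $\Lambda$ with this property we fix a singularity function $\rho_\Lambda\sim w_\Lambda$.

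\begin{corollary}\label{cL}
The singularity functions of $(M,g)$ are exactly the products $\tau\rho_\Lambda$, where $\tau$ is smooth, positive, and bounded, and satisfies \eqref{W} with respect to $g/\rho_\Lambda^2$.
\end{corollary}
\begin{proof}
If $\rho$ is a singularity function, then for some $\Lambda$ there is a $\Lambda$-pair $(\varphi_p,\rho)$ centered at each $p\in M$. Hence $\rho\le w_\Lambda\le c\rho_\Lambda$. Both inclusions now follow from Corollary~\ref{cC}(a).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} S.~Agmon, A.~Douglis, L.~Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions~I. \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.
\bibitem{A1} H.~Amann. Function spaces on singular manifolds. \emph{Math. Nachr.} 286 (2013), 436--475.
\bibitem{A2} H.~Amann. Uniformly regular and singular Riemannian manifolds. arXiv:1405.3821.
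\bibitem{A3} H.~Amann. Parabolic equations on uniformly regular Riemannian manifolds and degenerate initial boundary value problems. arXiv:1403.2418.
\bibitem{AGN} B.~Ammann, N.~Gro{\ss}e, V.~Nistor. Analysis and boundary value problems on singular domains: an approach via bounded geometry. \emph{C. R. Math.} 357 (2019), 487--493.
\bibitem{BMNZ} C.~B\u{a}cu\c{t}\u{a}, A.L.~Mazzucato, V.~Nistor, L.~Zikatanov. Interface and mixed boundary value problems on $n$-dimensional polyhedral domains. \emph{Doc. Math.} 15 (2010), 687--745.
\bibitem{CHY} S.-Y.A.~Chang, F.~Hang, P.C.~Yang. On a class of locally conformally flat manifolds. \emph{Int. Math. Res. Not.} 2004, no.~4, 185--209.
\bibitem{DSS} M.~Disconzi, Y.~Shao, G.~Simonett. Some remarks on uniformly regular Riemannian manifolds. \emph{Math. Nachr.} 289 (2016), 232--242.
\bibitem{E} J.~Eichhorn. The boundedness of connection coefficients and their derivatives. \emph{Math. Nachr.} 152 (1991), 145--158.
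\bibitem{F} J.~Ferrand. The action of conformal transformations on a Riemannian manifold. \emph{Math. Ann.} 304 (1996), 277--291.
\bibitem{G} F.W.~Gehring. Rings and quasiconformal mappings in space. \emph{Trans. Amer. Math. Soc.} 103 (1962), 353--393.
\bibitem{GT} D.~Gilbarg, N.S.~Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. 2nd ed., Springer, 1983.
\bibitem{H} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators~I}. Springer, 1983.
\bibitem{MN} O.~M\"uller, M.~Nardmann. Every conformal class contains a metric of bounded geometry. \emph{Math. Ann.} 363 (2015), 143--174.
\bibitem{Sk} Th.~Schick. Manifolds with boundary and of bounded geometry. \emph{Math. Nachr.} 223 (2001), 103--120.
\bibitem{Sn} R.~Schoen. On the conformal and CR automorphism groups. \emph{Geom. Funct. Anal.} 5 (1995), 464--481.
\bibitem{SY} R.~Schoen, S.-T.~Yau. Conformally flat manifolds, Kleinian groups and scalar curvature. \emph{Invent. Math.} 92 (1988), 47--71.
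\end{thebibliography}
\end{document}
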